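\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\st}{\mathrm{set}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Characterizing transcendent models by games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model is transcendent if it can be expanded to satisfy a recursive theory and omit a recursive type whenever some $\omega$-saturated model of its theory can. Engstr\"om, who introduced the notion, left open whether it is equivalent to a saturation property. We show that for countable models it is. For models of Peano arithmetic we identify the corresponding condition on the standard system. This condition lies strictly between the known necessary and sufficient ones, and it is not projective.
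\end{abstract}

\section{Introduction}

Transcendent models were introduced by Engstr\"om \cite{E}. The background is a theorem of Barwise and Schlipf \cite{BS} and Ressayre \cite{R}: a countable model can be expanded to every recursive theory consistent with it if and only if it is recursively saturated. Many expansions of interest must also \emph{omit a type}. Examples are a predicate for the standard numbers, or an automorphism that moves every undefinable element. Recursive saturation does not suffice for all of these. Indeed, a countable recursively saturated model of Peano arithmetic ($\PA$) has such an automorphism only if it is arithmetically saturated \cite{KKK}.

Let us recall why the definition needs some care. A type that is realized in $M$ stays realized in every expansion, even if other models of $\Th(M)$ omit it. So we cannot ask for all expansions that are merely consistent with $\Th(M)$. Engstr\"om's solution is to ask only for those expansions which some $\omega$-saturated model of $\Th(M)$ possesses. If $M$ has all of them, with parameters allowed, it is called transcendent.

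What takes the place of recursive saturation here? For a countable recursively saturated model $M$ of $\PA$, two bounds are known, both in terms of the standard system $\SSy(M)$. It is sufficient that $\SSy(M)$ be a closed Scott set, in the sense recalled below. It is necessary that $\SSy(M)$ be an elementary submodel of the full model of second-order arithmetic. See \cite{E} and the later paper of Engstr\"om and Kaye \cite{EK}, which uses the word \emph{transplendent}. For a different property, subtranscendence, an exact answer is given in \cite{E}, namely $\beta$-saturation. The problem of matching transcendence itself with a saturation property is left open in the introduction of \cite{E}, and as far as we know it has remained open.

In this paper we solve the problem. We call a model \emph{game saturated} if it satisfies every recursive game expression that holds in the $\omega$-saturated models of its theory. Like recursive saturation, this property mentions only formulas of the language of the model. We prove the following.
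\begin{enumerate}
\item A countable model is transcendent if and only if it is game saturated (Theorem~\ref{main1}).
\item A countable model $M$ of $\PA$ is transcendent if and only if it is recursively saturated and $\SSy(M)$ is \emph{game correct} (Theorem~\ref{main2}). The latter means that whenever the second player wins a definable closed game played with arbitrary subsets of $\omega$, she still wins when both players are confined to $\SSy(M)$.
\item Neither of the known bounds is exact, and no projective condition can be exact (Theorem~\ref{main3}).
\end{enumerate}

The passage from expansions to games is due to Svenonius \cite{Sv} and Vaught \cite{V}, and the first result is a short application of their method. The games in the second result are those which define the coinductive relations of Moschovakis \cite{M}. The third result uses a choice of a model of least ordinal height, a device familiar from the study of $\beta$-models \cite[Chapter VII]{Si}.

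Section 2 contains the definitions and the known facts that we use. Game saturation is introduced in Section 3, and the three results are proved in Sections 4, 5 and 6. We close with examples and questions.

\section{Preliminaries}

We work in ZFC. All structures are infinite, all languages and extensions of languages are recursive, and formulas are identified with their G\"odel numbers.

Let $L$ be a language and $\vec c$ a finite tuple of new constants. An \emph{expansion problem} is a pair $(T,p)$, where $T$ is a theory in some language $L^+\supseteq L(\vec c)$, and $p$ is a set of $L^+$-formulas in a fixed finite tuple of variables. A \emph{solution} on an $L(\vec c)$-structure $(M,\vec a)$ is an expansion that satisfies $T$ and omits $p$. The problem is \emph{recursive} if $T$ and $p$ are.

\begin{definition}[\cite{E}]
The problem $(T,p)$ is \emph{fully consistent} over a complete $L(\vec c)$-theory $T_0$ if it has a solution on some $\omega$-saturated model of $T_0$. An $L$-structure $M$ is \emph{transcendent} if, for all $\vec a\in M$, every recursive problem that is fully consistent over $\Th(M,\vec a)$ has a solution on $(M,\vec a)$.
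\end{definition}

Full consistency is denoted by SatCon in \cite{E}. Only the reduct to $L(\vec c)$ is required to be $\omega$-saturated.

Let $M\models\PA$. An element $b\in M$ codes the set $\st(b)=\{n\in\omega: M\models (b)_n\neq0\}$, and $\SSy(M)$ is the family of all these sets. If $M$ is $\omega$-saturated, then every subset of $\omega$ is coded.

For models of $\PA$ we get the same notion of transcendence if we allow all $T,p\in\SSy(M)$. To see this, let $t$ and $u$ code $T$ and $p$, and add them to the parameters. The $\omega$-saturated model carrying a solution realizes $\tp(t,u/\vec a)$. So we may replace $(T,p)$ by the recursive problem consisting of all sentences $(t)_\theta\ne0\to\theta$ and all formulas $(u)_\pi\ne0\to\pi$.

A \emph{Scott set} is a non-empty family of subsets of $\omega$ which is closed under joins and Turing reducibility, and contains a path through each infinite binary tree belonging to it.

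\begin{definition}
Let $\cX$ be a Scott set. A structure $M$ is \emph{$\cX$-saturated} if the following hold for all $\vec b\in M$.
\begin{enumerate}
\item $\tp(\vec b)\in\cX$.
\item Every maximal consistent set of formulas $q(\vec x,y)\in\cX$ that includes $\tp(\vec b)$ equals $\tp(\vec b,d)$ for some $d\in M$.
\end{enumerate}
\end{definition}

When $\cX$ is the full power set of $\omega$, this is just $\omega$-saturation. The next proposition goes back to Scott \cite{Sc} and Wilmers \cite{W}. Proofs can be found in \cite[Chapter 1]{E}.

\begin{proposition}\label{scott}
\begin{enumerate}
\item If $M\models\PA$ is recursively saturated, then $\SSy(M)$ is a Scott set and $M$ is $\SSy(M)$-saturated.
\item Every Scott set $\cX$ contains a completion of $\PA$. If $\cX$ is countable, then each such completion has a countable recursively saturated model with standard system $\cX$.
\end{enumerate}
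\end{proposition}

The sufficient condition mentioned in the introduction is the following.

\begin{definition}[\cite{E,EK}]
A Scott set $\cX$ is \emph{closed} if, whenever $T_0,T,p\in\cX$ and $(T,p)$ is fully consistent over $T_0$, there is a completion $T'\in\cX$ of $T$ such that $(T',p)$ is fully consistent over $T_0$.
\end{definition}

We regard each Scott set as an $\omega$-model of second-order arithmetic. We write $\cP$ for the model containing all subsets of $\omega$. Fix a recursive coding $\langle X_0,\ldots,X_{n-1}\rangle$ of finite sequences of sets by single sets, from which the length and the terms can be computed. We write $(Y)_m$ for the $m$th column of a set $Y$, and say that $Y$ \emph{lists} the family $\{(Y)_m:m\in\omega\}$.

We shall talk about $\SSy(M)$ inside $M$ by means of a new unary predicate $K$, as in \cite{E}. Put
\[ T_K=\{K(n):n\in\omega\},\qquad p_K=\{K(x)\}\cup\{x\ne n:n\in\omega\}.\]
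In a solution of $(T_K,p_K)$ on a model of $\PA$, the predicate $K$ is exactly $\omega$. Given a formula $\theta$ of second-order arithmetic, we obtain $\theta^K$ by restricting the number quantifiers to $K$, replacing each set variable $X$ by a first-order variable $x$, and replacing $t\in X$ by $(x)_t\neq0$. Equality of sets is understood extensionally. By induction on $\theta$,
\begin{equation}\label{transl}
(M,\omega)\models\theta^K(b_1,\ldots,b_n)\iff \SSy(M)\models\theta(\st(b_1),\ldots,\st(b_n)).
\end{equation}
We also apply this translation to formulas with set constants and with extra relation symbols taking numbers and sets as arguments. In that case $T_K$ is understood to include axioms saying that each new relation depends on a set argument $x$ only through $\{n\in K:(x)_n\ne0\}$. Every solution of $(T_K,p_K)$ on $M$ then induces an expansion of $\SSy(M)$, every expansion of $\SSy(M)$ arises in this way, and \eqref{transl} remains valid.

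\section{Game saturation}

We next define the saturation property that will turn out to be equivalent to transcendence.

\begin{definition}
A \emph{game expression} of $L$ is an expression
\[\Phi(\vec z):\quad \forall x_0\exists y_0\bigvee_{k_0\in\omega}\forall x_1\exists y_1\bigvee_{k_1\in\omega}\cdots\ \bigwedge_{n\in\omega}\phi_{k_0\ldots k_{n-1}},\]
where $s\mapsto\phi_s$ is a recursive map from finite sequences of natural numbers to first-order $L$-formulas. If $s$ has length $n$, the free variables of $\phi_s$ must be among $\vec z,x_0,y_0,\ldots,x_{n-1},y_{n-1}$.
\end{definition}

Given $M$ and $\vec a\in M$, the expression describes a game of length $\omega$. In round $n$, player I picks $u_n\in M$, and player II answers with $v_n\in M$ and $k_n\in\omega$. Player II wins if
\[M\models\phi_{k_0\ldots k_{n-1}}(\vec a,u_0,v_0,\ldots,u_{n-1},v_{n-1})\]
for all $n\ge0$. We write $M\models\Phi(\vec a)$ if she has a winning strategy. The game is closed, so one of the players always has a winning strategy \cite{GS}.

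\begin{definition}
A structure $M$ is \emph{game saturated} if the following holds for all game expressions $\Phi(\vec z)$ and all $\vec a\in M$: if $\Phi(\vec c)$ is true in some $\omega$-saturated model of $\Th(M,\vec a)$, then $M\models\Phi(\vec a)$.
\end{definition}

By Lemma~\ref{types} below, it does not matter which $\omega$-saturated model is used. If we admit only expressions of the form $\exists y_0\bigwedge_n\phi_n$, the definition becomes that of recursive saturation.

\section{The Expansion Theorem}

In this section we translate expansion problems into game expressions and back. The first translation is the theorem of Svenonius \cite{Sv} and Vaught \cite{V}. We include a proof of the version we need.

\begin{proposition}\label{togame}
For every recursive problem $(T,p)$ there is a game expression $\Phi(\vec z)$ of $L$ with the following properties.
\begin{enumerate}
\item If $(T,p)$ has a solution on $(N,\vec a)$, then $N\models\Phi(\vec a)$.
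\item If $N$ is countable and $N\models\Phi(\vec a)$, then $(T,p)$ has a solution on $(N,\vec a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Treat the $x_i$ and $y_i$ as new constants, and let $C_n=\{x_i,y_i:i<n\}$ and $C=\bigcup_nC_n$. A \emph{task} is either a sentence of $L^+(C)$, or a tuple from $C$ that can be substituted for the variables of $p$. Fix a recursive enumeration $\tau_0,\tau_1,\ldots$ of all tasks in which $\tau_n$ uses only constants of $C$ that lie in $C_n$.

Read the number $k_i$ as the code of a pair $(\Delta_i,\pi_i)$, where $\Delta_i$ is a finite set of $L^+(C_{i+1})$-sentences and $\pi_i$ is a formula. Call $s=(k_0,\ldots,k_{n-1})$ \emph{legal} if no contradiction has a proof from $\bigcup_{i<n}\Delta_i$ with code below $n$, and the following hold for all $i<n$.
\begin{itemize}
\item If $\tau_i$ is a sentence, then $\Delta_i$ contains $\tau_i$ or $\neg\tau_i$. If $\tau_i\in T$, then $\tau_i\in\Delta_i$.
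\item If $\tau_i$ is $\exists w\,\eta(w)$ and $\tau_i\in\Delta_i$, then $\eta(y_i)\in\Delta_i$.
\item If $\tau_i$ is a tuple, then $\pi_i\in p$ and $\neg\pi_i(\tau_i)\in\Delta_i$.
\end{itemize}
Legality is decidable. For legal $s$, let $\phi_s$ be the conjunction of those members of $\bigcup_{i<n}\Delta_i$ which belong to $L(\vec c,C)$, with $\vec z$ written for $\vec c$. For other $s$, let $\phi_s$ be a contradiction.

For the first claim, let $N^+$ be a solution. Player II interprets the constants in $C$ by the elements played. If $\tau_i$ is a sentence, she puts into $\Delta_i$ whichever of $\tau_i,\neg\tau_i$ is true in $N^+$. If it is a true sentence $\exists w\,\eta(w)$, she also plays a witness and adds $\eta(y_i)$. If $\tau_i$ is a tuple, she picks $\pi_i\in p$ which is false of it, using that $p$ is omitted, and puts $\neg\pi_i(\tau_i)$ into $\Delta_i$. All her sentences are true in $N^+$, so she wins.

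For the second claim, let player I enumerate $N$ against a winning strategy of player II, and put $\Delta=\bigcup_i\Delta_i$. Every initial segment of $k_0,k_1,\ldots$ is legal. Hence $\Delta$ is complete and consistent, includes $T$, and has witnesses in $C$. So $\Delta$ has a model $H$ in which every element is named by a constant of $C$. By the last clause of legality, $H$ omits $p$.

Every $L(\vec c,C)$-sentence in $\Delta$ is true of $\vec a$ and the elements played. As $\Delta$ is complete, sending each constant to the element played for it defines an elementary embedding of the $L(\vec c)$-reduct of $H$ into $(N,\vec a)$. This embedding is onto, because player I enumerated $N$. It therefore carries $H$ to a solution on $(N,\vec a)$.
\end{proof}

\begin{proposition}\label{toproblem}
For every game expression $\Phi(\vec z)$ there is a recursive problem which has a solution on $(N,\vec a)$ exactly when $N\models\Phi(\vec a)$.
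\end{proposition}

\begin{proof}
Take a unary predicate $D$, constants $d_k$ for $k\in\omega$, and $(n+1)$-ary function symbols $f_n,g_n$ for $n\in\omega$. Let $p=\{D(x)\}\cup\{x\neq d_k:k\in\omega\}$. The theory $T$ says that all values of each $g_n$ lie in $D$. For each $s=(k_0,\ldots,k_{n-1})$ it also contains the universal closure of
\[\bigwedge_{i<n}g_i(x_0,\ldots,x_i)=d_{k_i}\ \to\ \phi_s\bigl(\vec c,x_0,f_0(x_0),\ldots,x_{n-1},f_{n-1}(x_0,\ldots,x_{n-1})\bigr).\]
Since $s$ can be read off from the axiom, $T$ is recursive.

Given a winning strategy for player II, interpret the $d_k$ by distinct elements and $D$ by the set of these elements. If the strategy answers $u_0,\ldots,u_n$ with $v_n$ and $k_n$, put $f_n(u_0,\ldots,u_n)=v_n$ and $g_n(u_0,\ldots,u_n)=d_{k_n}$. This is a solution.

Conversely, in a solution each value of $g_n$ equals some $d_k$. Player II wins by answering $u_0,\ldots,u_n$ with $f_n(u_0,\ldots,u_n)$ and the least $k$ such that $g_n(u_0,\ldots,u_n)=d_k$.
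\end{proof}

\begin{theorem}\label{main1}
A countable structure is transcendent if and only if it is game saturated.
\end{theorem}

\begin{proof}
Let $M$ be transcendent, and suppose $\Phi(\vec c)$ holds in an $\omega$-saturated model of $\Th(M,\vec a)$. The problem given by Proposition~\ref{toproblem} is then fully consistent. So it has a solution on $(M,\vec a)$, and $M\models\Phi(\vec a)$.

Conversely, let $M$ be countable and game saturated, and let $(T,p)$ be recursive and fully consistent over $\Th(M,\vec a)$. Take $\Phi$ from Proposition~\ref{togame}. By part 1 of that proposition, $\Phi(\vec c)$ holds in an $\omega$-saturated model of $\Th(M,\vec a)$. Hence $M\models\Phi(\vec a)$, and part 2 gives a solution on $(M,\vec a)$.
\end{proof}

\section{The Standard System Theorem}

In this section we determine the standard systems of countable transcendent models of $\PA$.

\subsection{The condition and the plan of the proof}

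Let $\alpha(Z,U)$ be a formula of second-order arithmetic with no other free variables. Let $\cX$ be a Scott set and $Z\in\cX$. In the game $G_\alpha(Z)$ on $\cX$, players I and II alternately choose members $X_0,Y_0,X_1,Y_1,\ldots$ of $\cX$. Player II wins if
\[\cX\models\alpha(Z,\langle X_0,Y_0,\ldots,X_{n-1},Y_{n-1}\rangle)\]
for all $n\geq 0$. We write $\cX\models G_\alpha(Z)$ if she has a winning strategy.

\begin{definition}
A Scott set $\cX$ is \emph{game correct} if, for all $\alpha$ and all $Z\in\cX$,
\[\cP\models G_\alpha(Z)\quad\Longrightarrow\quad\cX\models G_\alpha(Z).\]
\end{definition}

\begin{lemma}\label{exist}
If $\cX$ is game correct, then $\cX\prec\cP$. Every subset of $\omega$ belongs to some countable game correct Scott set.
\end{lemma}

\begin{proof}
If $U$ does not occur in $\alpha$, then $G_\alpha(Z)$ just says $\alpha(Z)$. Finitely many parameters can be joined into one. So every statement with parameters in $\cX$ that is true in $\cP$ is true in $\cX$, which proves the first claim.

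For the second, fix a winning strategy $\sigma_{\alpha,Z}$ for player II whenever $\cP\models G_\alpha(Z)$. For each $\alpha$ and $n$ this gives a partial operation
\[(Z,X_0,\ldots,X_n)\mapsto\sigma_{\alpha,Z}(X_0,\ldots,X_n).\]
Take a countable $\cX\prec\cP$ which contains the given set and is closed under these countably many operations. Then $\cX$ is a Scott set. For $Z\in\cX$, the strategy $\sigma_{\alpha,Z}$ restricts to a strategy on $\cX$, and by elementarity the restriction is winning.
\end{proof}

Our proof has two steps.
\begin{enumerate}
\item Using the predicate $K$, a winning strategy on $\cP$ becomes an expansion of an $\omega$-saturated model. Transcendence moves the expansion to $M$, where it yields a strategy on $\SSy(M)$.
\item In an $\cX$-saturated model, a game played with elements is equivalent to a game played with their types, and types are members of $\cX$. So game correctness moves strategies from $\omega$-saturated models to $M$.
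\end{enumerate}

\subsection{From the model to its standard system}

\begin{proposition}\label{necessary}
If $M\models\PA$ is transcendent, then $M$ is recursively saturated and $\SSy(M)$ is game correct.
\end{proposition}

\begin{proof}
Fix an $\omega$-saturated $N\succ M$. A recursive type $q(x,\vec a)$ over $M$ is realized in $N$. So, with a new constant $d$, the problem $(q(d,\vec c),\{x\ne x\})$ is fully consistent. A solution on $(M,\vec a)$ realizes $q$ in $M$. Thus $M$ is recursively saturated, and $\SSy(M)$ is a Scott set.

Now let $a\in M$ and $Z=\st(a)$, and suppose $\cP\models G_\alpha(Z)$. Let $\alpha_n(Z,X_0,Y_0,\ldots,X_{n-1},Y_{n-1})$ be the formula expressing $\alpha(Z,\langle X_0,\ldots,Y_{n-1}\rangle)$. Let $T$ consist of $T_K$ and the universal closures of the formulas
\[\alpha_n^K\bigl(c,x_0,f_0(x_0),\ldots,x_{n-1},f_{n-1}(x_0,\ldots,x_{n-1})\bigr),\qquad n\in\omega.\]
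Every set is coded in $N$. We can therefore let $f_n(b_0,\ldots,b_n)$ be a code of the answer of a fixed winning strategy to $\st(b_0),\ldots,\st(b_n)$. With $K=\omega$, this is a solution of $(T,p_K)$ on $(N,a)$, by \eqref{transl}.

By transcendence there is a solution on $(M,a)$, and in it $K=\omega$. Player II now plays on $\SSy(M)$ as follows. She chooses a code $b_n\in M$ of each move $X_n$, and answers with $\st(f_n(b_0,\ldots,b_n))$. By \eqref{transl} she wins.
\end{proof}

\subsection{From the standard system to the model}

The next lemma applies to any language $L$.

\begin{lemma}\label{types}
For every game expression $\Phi(\vec z)$ there is an arithmetical formula $\alpha$ such that, for every Scott set $\cX$, every $\cX$-saturated $M$, and all $\vec a\in M$,
\[M\models\Phi(\vec a)\iff\cX\models G_\alpha(\tp(\vec a)).\]
\end{lemma}

\begin{proof}
Call a finite sequence $Z,X_0,Q_0,X_1,Q_1,\ldots$ a \emph{chain} if each term includes the previous one, and the terms are maximal consistent sets of $L$-formulas in the variables
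\[\vec z;\qquad \vec z,x_0;\qquad \vec z,x_0,y_0;\qquad \vec z,x_0,y_0,x_1;\qquad\ldots\]
respectively. Let $\alpha(Z,U)$ say that $U$ has the form $\langle X_0,Y_0,\ldots,X_{n-1},Y_{n-1}\rangle$, with $Y_i=\langle\{k_i\},Q_i\rangle$, and that the following hold.
\begin{itemize}
\item[(a)] For each $i<n$, if $Z,X_0,Q_0,\ldots,X_i$ is a chain, then it remains one when $Q_i$ is appended.
\item[(b)] If $Z,X_0,Q_0,\ldots,X_{n-1},Q_{n-1}$ is a chain, then its last term contains $\phi_{k_0\ldots k_{n-1}}$.
\end{itemize}
Since $L$ and $s\mapsto\phi_s$ are recursive, $\alpha$ is arithmetical. In particular it has the same meaning in all Scott sets. Put $Z=\tp(\vec a)$, which belongs to $\cX$.

Suppose player II has a winning strategy $\sigma$ in $M$. In the game on $\cX$ she maintains an auxiliary play $u_0,v_0,\ldots$ according to $\sigma$, whose successive types, together with $\vec a$, are $X_0,Q_0,\ldots$. If the move $X_i$ continues the chain, then $\cX$-saturation gives $u_i$ with $X_i=\tp(\vec a,u_0,v_0,\ldots,u_i)$. She obtains $v_i$ and $k_i$ from $\sigma$ and answers with $\langle\{k_i\},Q_i\rangle$, where $Q_i=\tp(\vec a,u_0,v_0,\ldots,u_i,v_i)\in\cX$. Then (a) holds, and (b) holds because $\sigma$ is winning. If some $X_i$ fails to continue the chain, she plays $\langle\{0\},\emptyset\rangle$ from then on, and the remaining requirements are vacuous. So she wins.

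Conversely, suppose she has a winning strategy on $\cX$. When player I picks $u_i\in M$, she submits $X_i=\tp(\vec a,u_0,v_0,\ldots,u_i)\in\cX$ to this strategy and receives $\langle\{k_i\},Q_i\rangle$. By induction $X_i$ continues the chain, and by (a) so does $Q_i$. As $Q_i\in\cX$, there is $v_i\in M$ with $Q_i=\tp(\vec a,u_0,v_0,\ldots,u_i,v_i)$. She plays $v_i$ and $k_i$. By (b) she wins.
\end{proof}

\begin{proposition}\label{sufficient}
If $\cX$ is game correct, then every $\cX$-saturated structure is game saturated.
\end{proposition}

\begin{proof}
Let $M$ be $\cX$-saturated. Suppose $N\models\Phi(\vec b)$, where $N$ is $\omega$-saturated and $(N,\vec b)\equiv(M,\vec a)$. Put $Z=\tp(\vec a)=\tp(\vec b)\in\cX$, and take $\alpha$ from Lemma~\ref{types}. The lemma, applied to $N$, gives $\cP\models G_\alpha(Z)$. Hence $\cX\models G_\alpha(Z)$, and the lemma, applied to $M$, gives $M\models\Phi(\vec a)$.
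\end{proof}

We can now put the two steps together.

\begin{theorem}\label{main2}
For a countable model $M$ of $\PA$, the following are equivalent.
\begin{description}
\item[(I)] $M$ is transcendent.
\item[(II)] $M$ is game saturated.
\item[(III)] $M$ is recursively saturated and $\SSy(M)$ is game correct.
\end{description}
The standard systems of these models are exactly the countable game correct Scott sets.
\end{theorem}

\begin{proof}
Proposition~\ref{necessary} shows that (I) implies (III). Propositions~\ref{scott} and~\ref{sufficient} show that (III) implies (II). Theorem~\ref{main1} shows that (II) implies (I). The last claim now follows from part 2 of Proposition~\ref{scott}.
\end{proof}

\section{Comparison with the earlier conditions}

We now show that game correctness cannot be replaced by either of the conditions known before. The \emph{height} $o(\cX)$ of a Scott set $\cX$ is the supremum of the order types of the well-orderings that belong to $\cX$.

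\begin{lemma}\label{height}
Let $\cC$ be a non-empty class of countable elementary submodels of $\cP$. Then some $\cX\in\cC$ contains no set that lists a member of $\cC$.
\end{lemma}

\begin{proof}
Choose $\cX\in\cC$ of least height, and suppose $Y\in\cX$ lists $\cY\in\cC$. It is true in $\cP$ that there is a well-ordering $R$ with a last element, such that every well-ordering among the $(Y)_m$ embeds into $R$ below that element. Since $\cX\prec\cP$, there is such an $R$ in $\cX$. Hence $o(\cY)<o(\cX)$, a contradiction.
\end{proof}

For a completion $T_0$ of $\PA$, let $\cC(T_0)$ be the class of countable game correct Scott sets containing $T_0$. By Lemma~\ref{exist}, this is a non-empty class of elementary submodels of $\cP$.

The next lemma says that an expansion of an $\omega$-saturated model can certify membership in $\cC(T_0)$. The reason is that such a model codes every infinite play of a game on $\cP$, and can therefore verify a strategy of player I.

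\begin{lemma}\label{certify}
There is a recursive problem $(T,p_K)$, with a constant $d$ in its language, such that the following hold for every completion $T_0$ of $\PA$.
\begin{enumerate}
\item $(T,p_K)$ is fully consistent over $T_0$.
\item In every solution on an $\omega$-saturated model of $T_0$, the set coded by $d$ lists a member of $\cC(T_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to the language of second-order arithmetic a set constant $Y$ and, for each formula $\alpha(Z,U)$, a relation symbol $S_\alpha(m,U,X)$. Write $\cY$ for the family listed by $Y$. For each $\alpha$ consider the following statements about a number $m$.
\begin{description}
\item[$A_\alpha(m)$:] $\cY\models G_\alpha((Y)_m)$.
\item[$B_\alpha(m)$:] For each $U$ there is exactly one $X$ with $S_\alpha(m,U,X)$. Moreover, suppose a set lists a sequence $X_0,Y_0,X_1,Y_1,\ldots$, and put $U_n=\langle X_0,Y_0,\ldots,X_{n-1},Y_{n-1}\rangle$. If $S_\alpha(m,U_n,X_n)$ holds for all $n$, then $\neg\alpha((Y)_m,U_n)$ holds for some $n$.
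\end{description}
Both are formulas of the enlarged language, obtained recursively from $\alpha$. For $A_\alpha$, note that a strategy on $\cY$ can be given as a function on finite sequences of column indices, and that truth of the fixed formula $\alpha$ in $\cY$ is arithmetical in $Y$. In an expansion of $\cP$, the formula $B_\alpha(m)$ says that $S_\alpha(m,\cdot,\cdot)$ is a winning strategy for player I in $G_\alpha((Y)_m)$ on $\cP$. This is because every infinite play is listed by a single set.

Let $\Theta$ consist of the sentence ``$\cY$ is a Scott set'' and the sentences $\forall m\,(A_\alpha(m)\vee B_\alpha(m))$. Let $T$ consist of $T_K$, the translation $\Theta^K$ with $d$ standing for $Y$, and the axioms
\[\psi\leftrightarrow\bigl(\psi\in (Y)_0\bigr)^K\]
for all sentences $\psi$ of first-order arithmetic.

For the first claim, choose $Y$ listing a member $\cY$ of $\cC(T_0)$, with $(Y)_0=T_0$. Consider any $\alpha$ and $m$. If player II wins $G_\alpha((Y)_m)$ on $\cP$, then $A_\alpha(m)$ holds by game correctness. Otherwise player I has a winning strategy by \cite{GS}, and we let $S_\alpha(m,\cdot,\cdot)$ be its graph, extended arbitrarily to those $U$ which are not positions. This expands $\cP$ to a model of $\Theta$, and so gives a solution on any $\omega$-saturated model of $T_0$.

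For the second claim, a solution on an $\omega$-saturated model of $T_0$ induces an expansion of $\cP$ satisfying $\Theta$, with $Y=\st(d)$ and $(Y)_0=T_0$. If $\cP\models G_\alpha((Y)_m)$, then player I has no winning strategy. So $B_\alpha(m)$ fails and $A_\alpha(m)$ holds. Hence the Scott set $\cY$ is game correct.
\end{proof}

\begin{theorem}\label{main3}
Let $T_0$ be a completion of $\PA$.
\begin{enumerate}
\item There is a countable transcendent model $M$ of $T_0$ such that $\SSy(M)$ is not closed. Moreover, there is a recursive problem $(T,p)$, fully consistent over $T_0$, such that for no solution $M^+$ on $M$ is $(\Th(M^+),p)$ fully consistent over $T_0$.
\item There is a countable recursively saturated model $M$ of $T_0$ which is not transcendent, although $\SSy(M)\prec\cP$ and $\Th(\cP,X)\in\SSy(M)$ for all $X\in\SSy(M)$.
\item The set of transcendent models of $\PA$ with universe $\omega$ is not projective.
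\end{enumerate}
\end{theorem}

\begin{proof}
1. Choose $\cX\in\cC(T_0)$ as in Lemma~\ref{height}. Let $M$ be a countable recursively saturated model of $T_0$ with $\SSy(M)=\cX$. By Theorem~\ref{main2}, $M$ is transcendent.

Take $(T,p_K)$ from Lemma~\ref{certify}. Let $T'$ be any completion of $T$ such that $(T',p_K)$ is fully consistent over $T_0$. By that lemma, the set
\[Y=\{n:\text{the sentence }(d)_n\ne0\text{ belongs to }T'\}\]
lists a member of $\cC(T_0)$. So $Y\notin\cX$. As $Y$ is recursive in $T'$, also $T'\notin\cX$, and therefore $\cX$ is not closed. Nor is $T'$ the theory of an expansion of $M$, for then the interpretation of $d$ would code $Y$ in $M$.

2. Let $\Sat(e,X)$ hold when $e$ is a formula of second-order arithmetic without free number variables which is true in $\cP$ if the $i$th set variable is interpreted by $(X)_i$. Let $\cC$ be the class of countable $\cX$ containing $T_0$ such that $(\cX,\Sat)\prec(\cP,\Sat)$. Here the relation on the left is the restriction of $\Sat$ to $\cX$. Choose $\cX\in\cC$ as in Lemma~\ref{height}, and let $M\models T_0$ be countable and recursively saturated with $\SSy(M)=\cX$. Then $\cX\prec\cP$. The map $X\mapsto\Th(\cP,X)$ is definable in $(\cP,\Sat)$, so $\cX$ is closed under it.

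Let $\Theta$ be the recursive theory, with a new relation symbol $S$ and a set constant $Y$, which says that $S$ obeys Tarski's clauses for second-order arithmetic and that $Y$ lists an elementary submodel for the language including $S$. The second requirement is a scheme, with one axiom for each formula. By the L\"owenheim--Skolem Theorem, $\cP$ has an expansion satisfying $\Theta$. So $(T_K\cup\Theta^K,p_K)$ is fully consistent over $T_0$.

Suppose $M$ is transcendent. Then $\cX$ has an expansion $(\cX,S,Y)\models\Theta$. By induction on formulas, $S$ is the satisfaction relation of $\cX$. Since $\cX\prec\cP$, it is the restriction of $\Sat$. Thus $Y\in\cX$ lists an elementary submodel of $(\cP,\Sat)$. To make this submodel contain $T_0$, we add to the problem the axioms $\psi\leftrightarrow(\psi\in(Y)_0)^K$, as in Lemma~\ref{certify}; it remains fully consistent. Now $Y$ lists a member of $\cC$, contrary to the choice of $\cX$.

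3. Suppose the set is projective. By Theorem~\ref{main2}, a set $Y$ lists a game correct Scott set if and only if it lists the standard system of some transcendent model of $\PA$ with universe $\omega$. So this property of $Y$ is defined in $\cP$ by a formula $\theta(Y,Z)$, for some parameter $Z$.

Let $\cC$ be the class of countable game correct Scott sets containing $Z$. By Lemma~\ref{exist} we can choose $\cX\in\cC$ as in Lemma~\ref{height}. We have
\[\cP\models\exists Y\,\bigl(\theta(Y,Z)\wedge (Y)_0=Z\bigr).\]
Since $Z\in\cX\prec\cP$, there is a witness $Y\in\cX$. This $Y$ lists a member of $\cC$, a contradiction.
\end{proof}

In particular, one obtains a strictly stronger notion by requiring that the complete theory of the solution be fully consistent again. This is so already for countable models of $\PA$.

\section{Examples and open questions}

\begin{example}
The disjunctions in a game expression are what takes it beyond recursive saturation. Let $H(i,k,z)$ say that program $i$, with the set coded by $z$ as oracle, halts on input $i$ within $k$ steps. Let $\phi_{k_0\ldots k_{n-1}}$ be
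\[\bigwedge_{i<n}\Bigl[\bigl(H(i,n,z)\to (y_0)_i\ne0\bigr)\wedge\bigl((y_0)_i\ne0\to H(i,k_i,z)\bigr)\Bigr].\]
In a model of $\PA$, the resulting expression holds of $a$ exactly when the Turing jump of $\st(a)$ is coded. So this one expression accounts for the step from recursive to arithmetic saturation.
\end{example}

\begin{example}
Countability is needed in Theorem~\ref{main1}. Take new unary predicates $P_n$, let $T$ be empty, and put
\[p=\{x\ne y\}\cup\{P_n(x)\leftrightarrow P_n(y):n\in\omega\}.\]
This problem has a solution exactly on the structures of cardinality at most $2^{\aleph_0}$, so it is fully consistent over every complete theory with infinite models. A larger $\omega$-saturated structure is therefore not transcendent. It is game saturated by Lemma~\ref{types}.
\end{example}

\begin{example}
Full consistency is sensitive to the Continuum Hypothesis. Let $\Theta$ say that a new relation linearly orders the sets, and that the predecessors of any set are among the columns of a single set. Then $(T_K\cup\Theta^K,p_K)$ is fully consistent over a completion of $\PA$ if and only if $2^{\aleph_0}=\aleph_1$. This can be made true by forcing without adding reals.

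In contrast, such forcing never changes which countable structures are transcendent. By Theorem~\ref{main1} and Lemma~\ref{types}, transcendence depends only on who wins certain closed games on $M$ and on $\cP$, and these games are the same in the extension. A winning strategy for player II remains winning because her condition concerns finite positions. A winning strategy for player I remains winning because well-foundedness is absolute.
\end{example}

The following questions remain.
\begin{enumerate}
\item Which uncountable models of cardinality at most $2^{\aleph_0}$ are transcendent?
\item Engstr\"om \cite{E} conjectures that a restricted form of transcendence, for non-isolated types, is equivalent to arithmetic saturation in countable models of $\PA$. We have not addressed this conjecture. Which class of game expressions corresponds to that restriction?
\item Lemma~\ref{height} singles out the least height of a game correct Scott set. Does this ordinal have a description that does not mention games?
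\end{enumerate}

\end{document}
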